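\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\d{\partial}
\def\a{\alpha}
\def\g{\gamma}
\def\s{\sigma}
\def\e{\epsilon}
\def\D{\Delta}
\def\B{\mathcal B}
\def\Vol{\textup{Vol}}
\def\Int{\textup{int}}

\title{Sharp Localization of the Simplicial Semi-Norm by Traversing Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v$ be a traversally generic vector field on a compact $(n+1)$-manifold $X$ with boundary. Katz bounded the simplicial semi-norms in the homology of $X$ and of its double $DX$ by intersection numbers with the strata generated by $v$. His bounds involve all tangency patterns and unspecified constants, and they require amenable boundary groups. We prove that one pattern $(12\dots21)$ in each codimension suffices, with the constant $1$. In particular, at least $\frac12\|[DX]\|_\D$ trajectories are tangent to $\d X$ at $n$ distinct points. In a stable range of degrees the new bound is exact: its infimum over $v$ equals the simplicial semi-norm on $H_j(X;\R)$. For $[DX]$ and other doubled classes, we also weaken the amenability hypothesis, at the cost of a larger constant. It is enough that any three boundary components of the universal cover have an amenable common stabilizer, and here ``three'' cannot be replaced by ``four''.
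\end{abstract}

\section{Introduction}

This paper strengthens the main results of Katz \cite{K4} and of Alpert and Katz \cite{AK}. Those papers use Gromov's amenable localization \cite{G2} to show that a topologically complicated manifold forces the trajectories of any traversally generic flow to have many tangencies to its boundary.

The case of an oriented surface $X$ shows what to aim for. A trajectory may cross the boundary twice, which is the pattern $(11)$. It may be a single point, the pattern $(2)$. Or it may touch the boundary once between two crossings, the pattern $(121)$. The trajectory space is a graph, and computing its Euler characteristic shows that at least $\frac12\|[DX]\|_\D$ trajectories have the pattern $(121)$. Here $DX$ is the double of $X$, and $\|\cdot\|_\D$ is the simplicial semi-norm. We will see that the same inequality holds in every dimension. \smallskip

Let $v$ be a traversally generic field on a compact $(n+1)$-manifold $X$. We say that $X$ has \emph{amenable boundary groups} if, for each component of $\d X$, the image of its fundamental group in $\pi_1(X)$ is amenable. Since $X$ is a retract of $DX$, one may equally take the images in $\pi_1(DX)$. Under this hypothesis, Theorem 4.2 of \cite{K4} bounds the semi-norm of a $j$-dimensional class of $X$ or $DX$ by an unspecified constant times its intersection with all the flow-generated strata of codimension $j$. Theorem 4.5 of \cite{K4} deduces that the number of these strata is at least the dimension of $H_j^\D$, the quotient of $H_j$ by the classes of semi-norm zero. The estimate for $[DX]$ is due to \cite{AK}, and \cite{K5} transfers these results to geodesic flows. An explicit constant was known for closed hyperbolic $3$-manifolds with balls removed (\cite{K1}, Theorem 7.5). To our knowledge, these are the best bounds of this kind so far. \smallskip

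We use only the patterns
$$\omega_k=(1\underbrace{2\dots2}_{k}1).$$
Let $N_k(v)$ be the number of connected components of the space of trajectories with the pattern $\omega_k$. In codimension $j$ we keep only the last segments of the $\omega_j$-trajectories and the exit points of the $\omega_{j-1}$-trajectories. We call their components the \emph{terminal strata}. Intersection with them defines a semi-norm $|\cdot|_v$ on $H_j(X,\d X)$.

For amenable boundary groups and $j\ge2$, Theorem \ref{thA} gives
$$\|h\|_\D\le|h_+|_v+|h_-|_v\qquad\text{for all } h\in H_j(DX),$$
where $h_\pm$ are the restrictions of $h$ to the two halves of $DX$. In particular,
$$\|a\|_\D\le|a|_v\ \text{ for } a\in H_j(X),\qquad\qquad N_n(v)\ge\tfrac12\|[DX]\|_\D.$$
Theorem \ref{thRank} gives the corresponding Morse-type inequalities
$$\dim H_j^\D(X)\le\min\{N_j(v),N_{j-1}(v)\},\qquad\dim H_j^\D(DX)\le N_j(v)+N_{j-1}(v).$$
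The constant $1$ cannot be lowered. Indeed, by Theorem \ref{thB},
$$\|a\|_\D=\inf_v|a|_v\qquad\text{for all } a\in H_j(X),\ \text{ provided } n\ge2j+2.$$
This answers, in the stable range and for the terminal strata, the part of Question 3.2 of \cite{K4} that concerns $H_j^\D(X)$.

Theorem \ref{thC} allows non-amenable boundary groups. It shows that $N_n(v)\ge \textup{const}(n)\cdot\|[DX]\|_\D$ as soon as any three distinct boundary components of the universal cover of $X$ have an amenable common stabilizer. This covers all compact hyperbolic manifolds with totally geodesic boundary. By Example 5.1, the same condition on four components is not enough. \smallskip

For an illustration, take the $4$-folds $X=W\setminus\Int\,D^4$ from the introduction of \cite{K4}, for which $\dim H_2^\D(X)\ge N$. It is shown there that three times the number of components of the pattern $(1221)$, plus the numbers of components of the patterns $(13)$ and $(31)$, is at least $N$. We find that the pattern $(1221)$ alone has at least $N$ components. Similarly, \cite{K4} bounds the total number of trajectories of several patterns from below by an unspecified multiple of $\|[W]\|_\D$. We find at least $\|[W]\|_\D$ trajectories of the pattern $(12221)$. \smallskip

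Our method is to color each point of the universal cover by the boundary component that its trajectory met last, and to evaluate cocycles on the colors. The local computation is that of Sperner's lemma. Several related ideas are due to others. Discarding simplices with a repeated amenable color goes back to Gromov \cite{G1}, \cite{G2}. Alpert obtained explicit constants for broken Morse trajectories \cite{A1} and for separating filtrations \cite{A2}, and \cite{CS} gives an integral version of the former. In dimension three, our coloring reflects the flow-spines of Ishii \cite{I} and the branched spines of \cite{BP}. Simplices whose vertices are boundary components appear in the ideal simplicial volume of Frigerio and Moraschini \cite{FM}. The recent preprint \cite{CCM} treats boundedly acyclic covers and colorings; we have not had access to its text and make no comparison with it. \smallskip

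The paper is organized as follows. Section 2 recalls the local models and introduces the terminal strata. Section 3 proves an exact localization formula, which needs no assumption on fundamental groups. Sections 4 and 5 apply it to amenable and to non-amenable boundaries. Section 6 constructs flows that nearly realize the simplicial semi-norm.

\section{Basics of Traversally Generic Fields and their Terminal Strata}

Throughout, $X$ is a compact connected smooth $(n+1)$-manifold with $\d X\ne\emptyset$ and $n\ge1$. Homology has real coefficients. We assume that $X$ is oriented only when fundamental classes are used. We write $\hat X$ for $X$ with an open external collar attached, and we extend vector fields to a neighborhood of $X$ in $\hat X$.

A field $v$ is \emph{traversing} if each trajectory is a closed segment or a point. Equivalently, $df(v)>0$ on $X$ for some function $f$ (\cite{K2}, Corollary 4.1). The \emph{traversally generic} fields form a $C^\infty$-open and dense subset of the traversing ones (\cite{K3}, Theorem 3.5). We need the following description of them (\cite{K3}, Lemma 3.4; see also \cite{AK}, Section 2).

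Each trajectory $\g$ meets $\d X$ in finitely many points $p_0,\dots,p_r$, listed in the order of the flow, with multiplicities $m_0,\dots,m_r$. This sequence is the \emph{pattern} of $\g$. If $r=0$, then $m_0$ is even. Otherwise $m_0$ and $m_r$ are odd and the other $m_i$ are even. The \emph{reduced multiplicity} $m'(\g)=\sum_i(m_i-1)$ is at most $n$. Near $\g$ there are coordinates $(u,\vec x,\vec y)$ in which the flow lines are parallel to the $u$-axis, $\g$ lies on that axis, and $X$ is given by
\begin{equation}\label{model}
\prod_{i=0}^r\Big[(u-i)^{m_i}+\sum_{l=0}^{m_i-2}x_{i,l}(u-i)^l\Big]\le0.
\end{equation}
For the pattern $\omega_k$, this says
\begin{equation}\label{fold}
0\le u\le k+1,\qquad(u-i)^2+x_i\ge0\quad(1\le i\le k).
\end{equation}
Thus a nearby flow line meets $\d X$ near $p_i$, $1\le i\le k$, exactly when $x_i\le0$.

Let $\g_x$ be the trajectory through $x\in X$. Define the \emph{codimension} of $x$ to be $m'(\g_x)$ if $x\in\Int\,X$, and $m'(\g_x)+1$ if $x\in\d X$. Let $X_k$ and $X_{\ge k}$ be the sets of points of codimension $k$ and of codimension at least $k$. By (\ref{model}), $X_{\ge k}$ is compact, and $X_k$ is a submanifold of $\hat X$ of codimension $k$ with finitely many components (see \cite{AK}, Lemma 1). These components are the \emph{strata}. Along a stratum, the pattern of $\g_x$ and the position of $x$ relative to the points $p_i$ are constant. \smallskip

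\noindent{\bf Definition 2.1.} For $j\ge1$, let $W_j^\circ$ be the union of the open segments $(p_j,p_{j+1})$ of all trajectories with the pattern $\omega_j$. Let $W_j^\d$ be the set of exit points $p_j$ of all trajectories with the pattern $\omega_{j-1}$. The components of $W_j=W_j^\circ\sqcup W_j^\d$ are the \emph{terminal strata} of codimension $j$. \hfill$\diamondsuit$\smallskip

The set $W_j$ is a union of components of $X_j$. Its two parts have $N_j(v)$ and $N_{j-1}(v)$ components respectively, where $N_k(v)=0$ for $k>n$.

\begin{lemma}\label{lemcod}
If at least $j+1$ points of $\g_x\cap\d X$ precede $x$ or coincide with it, then $x\in W_j\cup X_{\ge j+1}$.
\end{lemma}

\begin{proof}
Each $p_i$ with $0<i<r$ contributes at least $1$ to $m'(\g_x)$. Hence $m'(\g_x)\ge r-1$, with equality only for the pattern $\omega_{r-1}$.

If $x\ne p_r$, then $r\ge j+1$, so the codimension of $x$ is at least $j$. It equals $j$ only if $x$ is an interior point and the pattern is $\omega_j$, and then $x\in W_j^\circ$. If $x=p_r$, the codimension is at least $r\ge j$, and it equals $j$ only if $x\in W_j^\d$.
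\end{proof}

Near a point of $W_j^\circ$, the functions $x_1,\dots,x_j$ from (\ref{fold}) are coordinates normal to $W_j$. Near a point of $W_j^\d$, the same is true of $x_1,\dots,x_{j-1}$ and $x_j:=j-u$. The half-spaces $\{x_i\le0\}$ do not depend on the chart, so these coordinates co-orient $W_j$.

Put $O_j=\hat X\setminus X_{\ge j+1}$. By the Thom isomorphism, $H_j(O_j,O_j\setminus W_j)$ has a basis of normal disks, one for each terminal stratum $\s$. So a $j$-chain $z$ in $O_j$ with boundary in $\hat X\setminus X$ has intersection numbers $z\cdot\s$. By general position, each class in $H_j(X,\d X)\cong H_j(\hat X,\hat X\setminus X)$ is represented by such a chain. \smallskip

\noindent{\bf Definition 2.2.} For $c\in H_j(X,\d X)$, put
$$|c|_v=\inf_z\sum_{\s}|z\cdot\s|,$$
where $z$ runs over these representatives of $c$, and $\s$ runs over the terminal strata of codimension $j$. For $a\in H_j(X)$, we write $|a|_v$ for the semi-norm of its image in $H_j(X,\d X)$. \hfill$\diamondsuit$\smallskip

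If a cycle meets the strata transversally, the number of its intersections with $W_j$ bounds $|\cdot|_v$ from above. The set $W_{n+1}$ consists of $N_n(v)$ points, so
\begin{equation}\label{top}
|[X,\d X]|_v=N_n(v).
\end{equation}

\section{Colorings by the Boundary and Localization of Cocycles}

For a set $E$, let $\Lambda_k(E)=\bigwedge^{k+1}\R[E]$ be the oriented $k$-chains of the full simplex on $E$, with the $l_1$-norm. A \emph{$j$-cocycle on $E$} is an alternating function $\phi:E^{j+1}\to\R$ that vanishes on $\d\Lambda_{j+1}(E)$.

Suppose that $\pi_1(Y)$ acts on $E$, that $\phi$ is invariant, and that $\mu:\tilde Y\to E$ is an equivariant map from the universal cover. We do not ask $\mu$ to be continuous. Evaluating $\phi$ on the $\mu$-images of the vertices of a lifted singular simplex gives a singular cocycle $\mu^*\phi$ on $Y$.

Let $G=\pi_1(X)$, and let $\B$ be the $G$-set of components of $\d\tilde X$. We call its elements \emph{colors}. \smallskip

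\noindent{\bf Definition 3.1.} For $x\in\tilde X$, take the last boundary point on the lifted trajectory through $x$ that precedes $x$ or equals it. Let $\lambda(x)\in\B$ be the component containing this point. On the external collar of $b\in\B$, put $\lambda=b$. \hfill$\diamondsuit$\smallskip

The coloring $\lambda$ is equivariant. For an invariant $j$-cocycle $\phi$ on $\B$ with $j\ge1$, the cocycle $\lambda^*\phi$ vanishes on $\hat X\setminus\Int\,X$. It therefore defines a class in $H^j(X,\d X)$.

A point of a terminal stratum $\s\subset W_j$ determines the points $p_0,\dots,p_j$ of its trajectory. After lifting, it determines their colors $(b_0,\dots,b_j)$. The $G$-orbit of this tuple is constant along $\s$. Put $\phi(\s)=\phi(b_0,\dots,b_j)$.

\begin{theorem}[{\bf The Localization Formula}]\label{thL}
Let $v$ be traversally generic, let $j\ge1$, and let $\phi$ be a $G$-invariant $j$-cocycle on $\B$. If $z$ represents $c\in H_j(X,\d X)$ as in Definition 2.2, then
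\begin{equation}\label{loc}
\langle\lambda^*\phi,c\rangle=\sum_\s(z\cdot\s)\,\phi(\s).
\end{equation}
In particular, $|\langle\lambda^*\phi,c\rangle|\le\|\phi\|_\infty\,|c|_v$ when $\phi$ is bounded.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the family of open subsets of $O_j\setminus W_j$ on whose singular simplices $\lambda^*\phi$ vanishes. It contains $\hat X\setminus X$. We claim that it covers $O_j\setminus W_j$.

Let $x\in X\cap(O_j\setminus W_j)$, and let $p_0,\dots,p_i$ be the points of $\g_x\cap\d X$ up to and including $x$. By Lemma \ref{lemcod}, $i<j$. By (\ref{model}), for every $y\in X$ near $x$, the last boundary point at or before $y$ is near one of $p_0,\dots,p_i$. Points outside $X$ are near $x$ only if $x=p_i$, and then they carry its color. So a lifted neighborhood of $x$ has at most $j$ colors. Since $\phi$ is alternating, this neighborhood belongs to $\mathcal U$.

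Thus $\lambda^*\phi$ is a cocycle on the complex $C_*(O_j)/\sum_{U\in\mathcal U}C_*(U)$. By the theorem on small simplices, this complex computes $H_*(O_j,O_j\setminus W_j)$. The chain $z$ is a cycle in it. So it suffices to show that $\lambda^*\phi$ takes the value $\phi(\s)$ on the normal class of $\s$.

Use the normal coordinates $x_1,\dots,x_j$ in a small chart centered at a point of $\s$. By (\ref{fold}), for both kinds of terminal strata, the color of a point of the lifted chart is $b_\ell$, where
$$\ell=\max\big(\{0\}\cup\{i:x_i\le0\}\big).$$
In a normal slice, take the affine simplex with vertices $q_0,\dots,q_j$ defined as follows. All coordinates of $q_0$ equal a small $\e>0$. For $i\ge1$, the vertex $q_i$ is obtained from $q_0$ by changing its $i$-th coordinate to $-j\e$.

This simplex is $\{x_l\le\e\text{ for all }l,\ \sum_lx_l\ge-\e\}$, so the origin lies in its interior. For $i\ge1$, the face opposite to $q_i$ lies in $\{x_i>0\}$, where $\ell\ne i$. The face opposite to $q_0$ lies in $\{\min_lx_l<0\}$, where $\ell\ne0$. All these open subsets of the chart belong to $\mathcal U$. Hence the simplex represents the normal class, up to a sign depending only on $j$; we normalize the co-orientation so that this sign is positive. Since $\ell(q_i)=i$, the value of $\lambda^*\phi$ on the simplex is $\phi(b_0,\dots,b_j)$.
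\end{proof}

Let $\mathcal A^j\subset H^j(X,\d X)$ be the space of all the classes $[\lambda^*\phi]$.

\begin{corollary}\label{corR}
The dimension of $\mathcal A^j$ is at most $N_{j-1}(v)$. The dimension of its image in $H^j(X)$ is at most $N_j(v)$.
\end{corollary}

\begin{proof}
An absolute class has a representative in $O_j\cap\Int\,X$, which misses $W_j^\d$. By (\ref{loc}), the image of $[\lambda^*\phi]$ in $H^j(X)$ therefore depends only on the $N_j(v)$ numbers $\phi(\s)$ with $\s\subset W_j^\circ$.

For the first claim, it suffices to show that if $\phi(\s)=0$ for all $\s\subset W_j^\d$, then $\phi(\s)=0$ for all $\s\subset W_j^\circ$. Take an $\omega_j$-trajectory with the colors $b_0,\dots,b_{j+1}$. In (\ref{fold}), making one coordinate $x_i$ positive gives an $\omega_{j-1}$-trajectory that omits $b_i$, for $1\le i\le j$. Making $x_1$ negative gives one that omits $b_0$. So $\phi$ vanishes on all faces of $(b_0,\dots,b_{j+1})$ except possibly $(b_0,\dots,b_j)$. By the cocycle identity, it vanishes on that face too.
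\end{proof}

\noindent{\bf Remark 3.1.} This corollary has content even when $G$ is amenable and the semi-norms vanish in positive degrees. Suppose that the boundary groups are finite. Then $\Lambda_*(\B)$ is a projective resolution of $\R$ over $\R[G]$, so the image of $\mathcal A^j$ in $H^j(X)$ is the image of $H^j(G;\R)$. For example, on the torus $T^{n+1}$ with a ball removed, $n\ge2$, we get $N_j(v)\ge\binom{n+1}{j}$ for $1\le j\le n$. \hfill$\diamondsuit$

\section{Complexity of Traversing Flows: Amenable Boundaries}

Recall that $\|h\|_\D$ is the infimum of the $l_1$-norms of the real singular cycles that represent $h$. We use the following standard consequence of the theory of Gromov \cite{G1} and Ivanov.

\begin{lemma}\label{lemG}
Let $\a:Y\to Z$ be a map of connected countable $CW$-complexes. Let $\pi_1(Z)$ act on a set $E$ with amenable stabilizers, and let $\mu:\tilde Y\to E$ be equivariant with respect to $\a_*:\pi_1(Y)\to\pi_1(Z)$. Then, for $h\in H_j(Y)$,
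$$\|\a_*h\|_\D=\sup\big\{\langle\mu^*\phi,h\rangle:\ \phi\text{ is a $\pi_1(Z)$-invariant $j$-cocycle on }E,\ \|\phi\|_\infty\le1\big\}.$$
\end{lemma}

Indeed, the invariant bounded alternating cochains on $E$ compute the bounded cohomology of $Z$ isometrically, by pull-back along any equivariant map $\tilde Z\to E$. The semi-norm of bounded cohomology is dual to $\|\cdot\|_\D$. Both facts are proved in \cite{F}, Chapters 4--6. Finally, the prism operator shows that the class of $\mu^*\phi$ does not depend on $\mu$. \smallskip

Let $\tau$ be the involution of $DX$ that exchanges its halves. Each $h\in H_j(DX)$ is represented by a cycle $z_++\tau z_-$, where $z_\pm$ are relative cycles of $(X,\d X)$. Their classes $h_\pm\in H_j(X,\d X)$ depend only on $h$. The \emph{double} of a class $c=[z]\in H_j(X,\d X)$ is $Dc=[z-\tau z]$. Thus $[DX]=D[X,\d X]$.

\begin{theorem}[{\bf Sharp Amenable Localization}]\label{thA}
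Let $v$ and $v'$ be traversally generic fields on $X$, and let $j\ge2$. Let $\a:DX\to Z$ be a map to a connected countable $CW$-complex, for instance the identity. Assume that the fundamental group of each component of $\d X$ has amenable image in $\pi_1(Z)$. Then
\begin{equation}\label{main}
\|\a_*h\|_\D\le|h_+|_v+|h_-|_{v'}\qquad\text{for all }h\in H_j(DX).
\end{equation}
In particular, if $X$ has amenable boundary groups, then
$$\|a\|_\D\le|a|_v,\qquad\|Dc\|_\D\le2|c|_v,\qquad\|[DX]\|_\D\le2N_n(v)$$
for all $a\in H_j(X)$ and $c\in H_j(X,\d X)$.
\end{theorem}

\begin{proof}
Put $\Pi=\pi_1(DX)$. Let $\B_D$ be the $\Pi$-set of components of the preimage of $\d X$ in $\widetilde{DX}$, and put $E=\pi_1(Z)\times_\Pi\B_D$. The stabilizers of points of $E$ are conjugate to the images of the boundary groups, so they are amenable.

Both halves of $DX$ are retracts, so each component of the preimage of a half is a copy of $\tilde X$. Color the copies over $X$ using $v$, and the copies over $\tau X$ using the mirror image of $v'$. The two rules agree over $\d X$. They define an equivariant map $\mu:\widetilde{DX}\to\B_D\to E$.

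Let $\phi$ be an invariant $j$-cocycle on $E$ with $\|\phi\|_\infty\le1$. Restrict it to the boundary components of one copy of $\tilde X$ over each half. This gives $G$-invariant cocycles $\phi_\pm$ on $\B$ of norm at most $1$. Evaluating on $z_++\tau z_-$, we obtain
\begin{equation}\label{split}
\langle\mu^*\phi,h\rangle=\langle\lambda_v^*\phi_+,h_+\rangle+\langle\lambda_{v'}^*\phi_-,h_-\rangle.
\end{equation}
Now Theorem \ref{thL} and Lemma \ref{lemG} give (\ref{main}).

For the special cases, take $\a=\textup{id}$ and $v'=v$. A class $a\in H_j(X)$ keeps its semi-norm in $DX$, because $X$ is a retract, and it has $a_-=0$. Also $(Dc)_\pm=\pm c$. The last inequality follows from (\ref{top}).
\end{proof}

\noindent{\bf Remark 4.1.} Let us compare this with Theorem 4.2 of \cite{K4}. The norm $|[\mathcal L^{v,\mho}_j(h)]|_\mho$ used there is the least $l_1$-norm in a coset of cochains on all the codimension $j$ strata of $DX$, modulo coboundaries. These cochains are exactly the vectors of intersection numbers of the cycles that represent $h$ and avoid the deeper strata. Indeed, one adds a coboundary by adding boundaries of normal disks to strata of codimension $j+1$.

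The terminal strata of $v$ in $X$ and of $-v$ in $\tau X$ are distinct members of that family of strata. Hence
$$|h_+|_v+|h_-|_{-v}\le|[\mathcal L^{v,\mho}_j(h)]|_\mho,\qquad\text{and similarly}\qquad|a|_v\le|[\mathcal M^{v,\mho}_j(a)]|_\mho.$$
So Theorem \ref{thA} implies both parts of that theorem for $j\ge2$, with $\Theta=\Theta^\circ=1$. It also implies Theorem 2 of \cite{AK} with the constant $1/2$. \hfill$\diamondsuit$

\begin{theorem}\label{thRank}
Assume that $X$ has amenable boundary groups. Then, for every traversally generic $v$ and every $j\ge2$,
$$\dim H_j^\D(X)\le\min\{N_j(v),N_{j-1}(v)\},\qquad\dim H_j^\D(DX)\le N_j(v)+N_{j-1}(v).$$
\end{theorem}

\begin{proof}
By (\ref{split}) with $v'=v$, we have $\|h\|_\D=0$ whenever $\mathcal A^j$ annihilates both $h_+$ and $h_-$. By Corollary \ref{corR}, the annihilator of $\mathcal A^j$ in $H_j(X)$ has codimension at most $\min\{N_j(v),N_{j-1}(v)\}$. This gives the first inequality.

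In the same way, the doubled classes span a subspace of $H_j^\D(DX)$ of dimension at most $N_{j-1}(v)$. Since $h+Dh_-=[z_++z_-]$ comes from $H_j(X)$, the second inequality follows.
\end{proof}

\begin{corollary}
Let $M$ be a closed oriented $(n+1)$-manifold. Let $U\subset M$ be a nonempty compact submanifold of codimension zero, each of whose components has amenable image in $\pi_1(M)$. If $X=M\setminus\Int\,U$ is connected, then $N_n(v)\ge\|[M]\|_\D$ for every traversally generic $v$ on $X$.
\end{corollary}

\begin{proof}
Let $E$ be the set of components of the preimage of $U$ in $\tilde M$. Define $\mu:\tilde M\to E$ tautologically over $U$, and by the last boundary point over $X$. For an invariant cocycle $\phi$ on $E$, the cocycle $\mu^*\phi$ vanishes on $U$. So $\langle\mu^*\phi,[M]\rangle=\langle\lambda^*\phi',[X,\d X]\rangle$, where $\phi'$ is the pull-back of $\phi$ to $\B$. Apply Lemma \ref{lemG}, Theorem \ref{thL}, and (\ref{top}).
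\end{proof}

For hyperbolic $M$, this reads $N_n(v)\ge\Vol(M)/\Vol(\D^{n+1})$, where $\D^{n+1}$ is the regular ideal simplex. So the constant of \cite{K1}, Theorem 7.5, is valid in all dimensions. \smallskip

\noindent{\bf Example 4.1.} Following Example 4.2 of \cite{K4}, remove $q-1\ge1$ small round disks in general position from an annulus with the radial field. Then $N_1(v)=2(q-1)$ and $\|[DX]\|_\D=4(q-1)$. So $1/2$ is the largest constant for which $N_n(v)\ge\textup{const}\cdot\|[DX]\|_\D$ holds in all dimensions at once. We do not claim that it is optimal for each fixed $n\ge2$. \hfill$\diamondsuit$

\section{Complexity of Traversing Flows: Non-Amenable Boundaries}

The boundary groups are the stabilizers of single colors. Without their amenability, absolute classes cannot be controlled. For example, the product of a closed hyperbolic manifold with an interval has a flow without any tangencies. For doubled classes, much less is needed.

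\begin{theorem}\label{thC}
For each $j\ge2$ there is a constant $K_j$, depending only on $j$, with the following property. Assume that the common stabilizer in $G$ of any three distinct elements of $\B$ is amenable. Then, for every traversally generic $v$,
$$\|Dc\|_\D\le2K_j\,|c|_v\qquad\text{for all }c\in H_j(X,\d X),$$
and the doubled classes span a subspace of $H_j^\D(DX)$ of dimension at most $N_{j-1}(v)$. In particular, $\|[DX]\|_\D\le2K_{n+1}N_n(v)$.

If the common stabilizer of any two distinct elements of $\B$ is amenable, then $K_j$ may be replaced by $2^j-j-1$.
\end{theorem}

\begin{proof}
We convert bounded cocycles on $DX$ into bounded cocycles on $\B$, and then apply Theorem \ref{thL}. \smallskip

\emph{Step 1: a cocycle that vanishes on the mirrors.} Identify $\tilde X$ with one component of the preimage of $X$ in $\widetilde{DX}$, so that $G\subset\Pi=\pi_1(DX)$. Let $\hat\Pi$ be the group of all lifts of $\textup{id}$ and $\tau$; it contains $\Pi$ with index two. For $b\in\B$, let $r_b$ be the lift of $\tau$ that fixes $b$ pointwise. Then $r_b^2=1$, and $gr_bg^{-1}=r_{gb}$ for $g\in G$.

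Let $R$ be the $G$-set of pairs $(e,w)$, where $e$ is a two-element subset of $\B$, and $w$ is either a point of $\tilde X$ or an element of $\B\setminus e$. Under the stronger hypothesis on two colors, we also allow $w$ to be a $G$-fixed symbol $*$. In either case, the stabilizer $G_y$ of each $y\in R$ is amenable. Put
$$V=\tilde X\sqcup R,\qquad V_b=b\cup\{(e,w)\in R:b\in e\}.$$

For $y=(\{b,b'\},w)$, the group $G_y$ normalizes the dihedral group $\langle r_b,r_{b'}\rangle$. So the subgroup $A_y\subset\hat\Pi$ that they generate is amenable. Let $E$ be the disjoint union of $\widetilde{DX}$ and the sets $\hat\Pi/A_y$, with one $y$ taken from each $G$-orbit in $R$. Then $\Pi$ acts on $E$ with amenable stabilizers. Define a $G$-map $\beta:V\to E$ by inclusion on $\tilde X$ and by $\beta(gy)=gA_y$ on $R$. By construction, $r_b$ fixes $\beta(V_b)$ pointwise.

Let $\Phi$ be a $\Pi$-invariant $j$-cocycle on $E$ with $\|\Phi\|_\infty\le1$. We regard it as a singular cocycle on $DX$ through the inclusion $\widetilde{DX}\subset E$. Choose $r\in\hat\Pi\setminus\Pi$. The cocycle $\Phi-r^*\Phi$ changes sign under every element of $\hat\Pi\setminus\Pi$, so it vanishes on tuples fixed by some $r_b$. Hence $\Psi=\beta^*(\Phi-r^*\Phi)$ is a $G$-invariant cocycle, of norm at most $2$, on the quotient complex
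$$Q_*(V)=\Lambda_*(V)\Big/\sum_{b\in\B}\Lambda_*(V_b).$$
Let $\iota:C_*(\tilde X,\d\tilde X)\to Q_*(V)$ send a singular simplex to the wedge of its vertices. Then
\begin{equation}\label{odd}
\langle\Phi,Dc\rangle=\langle\Psi\iota,c\rangle.
\end{equation}

\emph{Step 2: the homology of $Q_*$.} For $S\subset\B$, let $Z_1(S)\subset\Lambda_1(S)$ be the space of cycles. For $x\in\tilde X$, put $\bar x=\lambda(x)$. For $y=(\{b,b'\},w)$, put $\bar y=(b+b')/2\in\R[\B]$. Define a $G$-map $\eta:\Lambda_1(V)\to\Lambda_1(\B)$ by
$$\eta(y\wedge y')=\begin{cases}b\wedge(\bar y'-\bar y)&\text{if }y,y'\in V_b\text{ for some }b,\\ \bar y\wedge\bar y'&\text{otherwise.}\end{cases}$$
If two different $b$ qualify, then $\bar y=\bar y'$, so there is no ambiguity. In both cases $\d\eta(y\wedge y')=\bar y'-\bar y$. Therefore $\psi=\eta\d$ maps $\Lambda_2(V)$ to $Z_1(\B)$. It vanishes on boundaries and on each $\Lambda_2(V_b)$, so it is defined on $Q_2(V)$ and on its homology.

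Given distinct colors $b_0,b_1,b_2$, call $y_{01}\wedge y_{12}\wedge y_{20}$ a \emph{medial triangle} if $y_{il}\in V_{b_i}\cap V_{b_l}$. It is a cycle of $Q_*(V)$, and
\begin{align}
\psi(y_{01}\wedge y_{12}\wedge y_{20})&=\tfrac12\big[b_1\wedge(b_2-b_0)+b_2\wedge(b_0-b_1)+b_0\wedge(b_1-b_2)\big]\nonumber\\
&=\d(b_0\wedge b_1\wedge b_2).\label{medial}
\end{align}

For a finite $S\subset\B$ with at least three elements, put $R(S)=\{(e,w):e\cup\{w\}\subset S\}$. Let $(V',S)$ denote either $(R(S),S)$ or $(V,\B)$, and let $Q_*(V')$ be the image of $\Lambda_*(V')$ in $Q_*(V)$. We claim that
\begin{equation}\label{homQ}
H_k(Q_*(V'))=0\ \text{ for }k\ne2,\qquad\psi:H_2(Q_*(V'))\xrightarrow{\ \cong\ }Z_1(S).
\end{equation}
Indeed, $Q_*(V')$ is the chain complex of the full simplex on $V'$, relative to the union of the simplices on $V'\cap V_b$ for $b\in S$. These simplices are nonempty, any two of them meet, and no three meet. By the nerve theorem, their union is homotopy equivalent to the complete graph on $S$. This gives the vanishing, and an isomorphism $H_2(Q_*(V'))\cong Z_1(S)$ that takes a medial triangle to $\d(b_0\wedge b_1\wedge b_2)$. These cycles span $Z_1(S)$, so by (\ref{medial}) this isomorphism is $\psi$. \smallskip

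\emph{Step 3: a bounded chain map.} We construct a $G$-equivariant chain map $\theta:\Lambda_*(\B)\to Q_*(V)$ that is zero in degrees $0$ and $1$, and that sends each triangle to a medial triangle. In degree $2$, put
$$\theta(b_0\wedge b_1\wedge b_2)=(\{b_0,b_1\},b_2)\wedge(\{b_1,b_2\},b_0)\wedge(\{b_2,b_0\},b_1).$$

Let $k\ge3$. Suppose that $\theta$ is defined below degree $k$, sends the simplex on a set $S$ into $Q_*(R(S))$, and commutes with bijections between such sets. Let $s$ be an oriented simplex on a set $S$ of $k+1$ elements. Then $\theta(\d s)$ is a cycle of $Q_{k-1}(R(S))$, and by (\ref{homQ}) it is a boundary. For $k=3$ this uses $\psi\theta(\d s)=\d\d s=0$.

Choose a filling once, for the model set $\{0,\dots,k\}$, and antisymmetrize it over the permutations of that set. Transport it to every $S$, and call the result $\theta(s)$. The norm of $\theta$ in degree $k$ is then bounded by a number $K_k$ that depends only on $k$.

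Under the hypothesis on two colors, we use a different $\theta$. The edgewise subdivision \cite{EG} cuts an ordered $k$-simplex into $2^k$ simplices, compatibly with its faces. Remove the $k+1$ corner simplices. The vertices of the remaining $2^k-k-1$ simplices are midpoints of edges; label the midpoint of $bb'$ by $(\{b,b'\},*)$. The facet exposed at the corner $b$ then has all its vertices in $V_b$. So the oriented sum of the remaining simplices defines a chain map from ordered simplices on distinct colors to $Q_*(V)$. It is zero in degrees $0$ and $1$, and it gives a medial triangle in degree $2$. Antisymmetrizing over the orderings gives $\theta$, with norm at most $2^k-k-1$ in degree $k$. \smallskip

\emph{Step 4: comparison.} Let $\lambda_*$ send a singular simplex of $\tilde X$ to the wedge of the colors of its vertices. Both $\iota$ and $\theta\lambda_*$ are equivariant chain maps $C_*(\tilde X,\d\tilde X)\to Q_*(V)$. For $x,x'\in\tilde X$ we have $\eta(x\wedge x')=\lambda(x)\wedge\lambda(x')$. Together with (\ref{medial}), this gives
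$$\psi\iota=\d\lambda_*=\psi\theta\lambda_*\qquad\text{in degree }2.$$
So $\iota-\theta\lambda_*$ takes values in the subcomplex of $Q_*(V)$ obtained by replacing $Q_2(V)$ with $\ker\psi$. By (\ref{homQ}), this subcomplex is acyclic. The source consists of free $\R[G]$-modules in non-negative degrees. Hence $\iota$ and $\theta\lambda_*$ are equivariantly chain homotopic.

Put $\phi=\Psi\theta$. It is an invariant $j$-cocycle on $\B$ with $\|\phi\|_\infty\le2K_j$. By (\ref{odd}) and Theorem \ref{thL},
$$\langle\Phi,Dc\rangle=\langle\lambda^*\phi,c\rangle\le2K_j\,|c|_v.$$
Taking the supremum over $\Phi$ and using Lemma \ref{lemG} proves the inequality. The same identity shows that $\|Dc\|_\D=0$ whenever $\mathcal A^j$ annihilates $c$. So Corollary \ref{corR} gives the bound on the dimension.
\end{proof}

\begin{corollary}
Let $X$ be a compact oriented hyperbolic $(n+1)$-manifold with totally geodesic boundary. Then, for every traversally generic $v$,
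$$N_n(v)\ge\frac{\Vol(X)}{(2^{n+1}-n-2)\,\Vol(\D^{n+1})}.$$
\end{corollary}

\begin{proof}
A deck transformation that preserves two boundary hyperplanes of $\tilde X$ fixes the feet of their common perpendicular, so it is trivial. The double is a closed hyperbolic manifold, so $\|[DX]\|_\D=2\,\Vol(X)/\Vol(\D^{n+1})$ by \cite{G1}. Apply the last claim of Theorem \ref{thC}.
\end{proof}

For $n\ge2$, the boundary groups of these manifolds are not amenable, so the hypotheses of \cite{K4} fail for them. \smallskip

\noindent{\bf Example 5.1.} We construct an oriented $4$-fold $X$ with $\|[DX]\|_\D>0$ and a field $v$ with $N_3(v)=0$, such that any four distinct colors have trivial common stabilizer.

Let $Y$ be a compact oriented hyperbolic $3$-manifold with connected totally geodesic boundary $F$. The hexagon
$$H=\{(x,u):\ |x|\le1,\ 0\le u\le2,\ 4(u-1)^2+x\ge0\}$$
has three vertical sides $I_1,I_2,I_3$. Form $X$ from the \emph{binding} $H\times F$ by attaching a \emph{page} $I_i\times Y$ along each $I_i\times F$. The vertical directions fit together into a traversally generic field $v$ whose only patterns are $(11)$ and $(121)$. So $N_3(v)=0$.

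The double $DX$ is the union of $P\times F$, where $P$ is a pair of pants, and three copies of $S^1\times Y$. Hence $\chi(DX)=-\chi(F)>0$. Give $P$ a hyperbolic metric with geodesic boundary. In the collars of $P$ and $Y$, replace the warping function $\cosh t$ by a convex function that is constant near $t=0$. After scaling the factors, the product metrics glue to a smooth nonpositively curved metric on $DX$. Kim and Wan \cite{KW} proved that $\|[M]\|_\D\ge|\chi(M)|/11$ for every closed nonpositively curved $4$-manifold $M$. So $\|[DX]\|_\D>0$.

The lifted bindings and pages are the vertices of a tree on which $G$ acts without inversions. Each color $b$ spans the subtree of the pieces that it meets. A piece meets at most three colors, and a color that meets a page meets all the adjacent bindings. Let $g\ne1$.

If $g$ has no fixed vertex, its axis lies in every invariant subtree, so $g$ preserves at most three colors. Otherwise, every invariant subtree meets the fixed subtree of $g$. A nontrivial element of $\pi_1(Y)$ preserves at most one component of $\d\tilde Y$. So the fixed subtree is a single page, or it lies in the star of one binding. Again all the colors preserved by $g$ meet one piece, and there are at most three of them. \hfill$\diamondsuit$

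\section{Recovering the Simplicial Semi-Norm from Traversing Flows}

We now show that, in a stable range, the terminal strata lose no information about the semi-norm.

\begin{theorem}\label{thB}
Let $j\ge2$ and $n\ge2j+2$. Given classes $a_1,\dots,a_r\in H_j(X)$ and $\e>0$, there is a traversally generic field $v$ with the following property. Each $a_i$ is a positive combination $\sum_lc_l[M_l]$ of closed oriented submanifolds of $\Int\,X$, transversal to the strata, such that
$$|a_i|_v\le\sum_lc_l\,\#(M_l\cap W_j)\le\|a_i\|_\D+\e.$$
If $X$ has amenable boundary groups, there is a sequence of traversally generic fields $v_m$ such that $|\cdot|_{v_m}\to\|\cdot\|_\D$ uniformly on compact subsets of $H_j(X)$.
\end{theorem}

\begin{proof}
We place pieces of $\d X$ just upstream of an efficient cycle, so that each of its simplices produces at most one terminal point. \smallskip

\emph{Step 1: manifolds with marked points.} Represent each $a_i$ by a singular cycle of norm less than $\|a_i\|_\D+\e$. The simplices of these cycles and their faces form a finite $j$-dimensional $\D$-complex $P$, with a map $f:P\to X$.

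The $j$-cycles of $P$ whose coefficients have prescribed weak signs form a rational polyhedral cone, on which the $l_1$-norm is linear. So each of our cycles equals $\sum_lc_l\zeta_l$, with $c_l>0$ and integral cycles $\zeta_l$, and its norm is $\sum_lc_l\|\zeta_l\|_{l_1}$. By Thom's theorem \cite{T}, a positive multiple of any integral class is the image of the fundamental class of a closed oriented smooth manifold. After rescaling, we may therefore assume that $\zeta_l=g_*[M_l]$ for a map $g:M_l\to P$.

Put $\delta=1/(j+2)$. In each $j$-simplex $s$ of $P$, mark the point $o_s$ with barycentric coordinates $(2\delta,\delta,\dots,\delta)$. Make $g$ smooth near $g^{-1}(o_s)$, with $o_s$ a regular value. The signed count of $g^{-1}(o_s)$ is the coefficient of $s$ in $\zeta_l$.

Suppose that two preimages have opposite signs. Delete disks around them that $g$ maps onto the same small disk, and identify the two boundary spheres by means of $g$. The new manifold is oriented and represents the same cycle. Repeating this, we arrange that $M_l$ contains exactly $\|\zeta_l\|_{l_1}$ preimages of marked points. Let $M$ be the disjoint union of all the $M_l$, and let $A\subset M$ be the set of these preimages. \smallskip

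\emph{Step 2: screens.} For a point $p\in P$ with barycentric coordinates $t_0,\dots,t_k$, put $\rho_i=t_0+\dots+t_{i-1}+t_i/2$. These numbers are the midpoints of consecutive intervals of lengths $t_i$ in $[0,1]$. Let
$$\Sigma=\{(p,\rho_i):t_i\ge\delta/2\}\subset P\times(0,1).$$
This definition is compatible with the face maps.

Moving $p$ linearly toward the $i$-th vertex retracts the compact polyhedron $\Sigma$ onto the finite set $P^{(0)}\times\{1/2\}$. So the components of $\Sigma$ are contractible. Hence the map $(p,u)\mapsto f(p)$ is homotopic to a map $f_1:P\times[0,1]\to X$ that sends a neighborhood of $\Sigma$ to one point of $\d X$.

Let $\Sigma_M\subset M\times(0,1)$ be the pull-back of the part of $\Sigma$ where $t_i>\delta/2$. Its projection to $M$ is a local homeomorphism, which makes it a smooth manifold. It carries the continuous functions $t=t_i$ and $\rho=\rho_i$, which are smooth near the points over $A$. There are at most $j+1$ points of $\Sigma_M$ over each $y\in M$. Their heights $\rho$ differ by at least $\delta/2$, and one of them has $t\ge1/(j+1)>\delta$.

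Replace $t$ and $\rho$ by uniformly close smooth functions, unchanged near the points over $A$, so that $\delta$ is a regular value of $t$. For small $\varkappa>0$, put
$$L=\big\{(y,u):\ (u-\rho(q))^2\le\varkappa^2(t(q)-\delta)\ \text{ for some }q\in\Sigma_M\text{ over }y\big\}.$$
This is a compact smooth domain in $M\times(0,1)$, and $f_1\circ(g\times\textup{id})$ is constant near it. The vertical line over $y$ meets $L$ in an interval for each $q$ with $t(q)>\delta$. It is quadratically tangent to $\d L$ for each $q$ with $t(q)=\delta$.

Descend along this line from $(y,1)$ until it first crosses $\d L$ transversally. Let $\nu(y)$ be the number of tangencies on the way. Then $\nu(y)\le j$. Equality holds exactly when there are $j+1$ points over $y$ and the upper $j$ of them have $t=\delta$. If the approximations are close enough, this forces $g(y)$ to be near some $o_s$. By compactness, $y$ is then near $A$, where $t$ was not changed. Therefore
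\begin{equation}\label{nu}
\nu(y)=j\iff y\in A.
\end{equation}

\emph{Step 3: a traversing field.} Push $f_1\circ(g\times\textup{id})$ along a field transversal to $\d X$, outward on $\Int\,L$ and inward off $L$. After smoothing, we obtain a map $M\times[0,1]\to\hat X$ that is transversal to $\d X$, and for which the preimage of $\hat X\setminus\Int\,X$ is $L$.

Since $2(j+1)<n+1$, a small perturbation makes this map an embedding. A small reparametrization of the source restores the condition on $L$. Identify $M\times[0,1]$ with its image $C$. Then $M_l\times\{1\}\subset\Int\,X$ represents $f_*\zeta_l$.

Extend the coordinate $u$ from $C$ to a Morse function on $\hat X$. It has no critical points on $C$, and finitely many in $X$. Since $C$ has codimension at least two, we can join the latter to $\hat X\setminus X$ by disjoint arcs that avoid $C$ and the other critical points. A diffeomorphism supported near these arcs moves them out of $X$.

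The resulting function equals $u$ on $C$ and has no critical points in $X$. By a partition of unity, the field $\d_u$ on $C$ extends to a field $v_0$, defined near $X\cup C$, along which this function strictly increases. So $v_0$ is traversing on $X$. \smallskip

\emph{Step 4: a generic perturbation.} Write $X=\{w\ge0\}$, where $0$ is a regular value of the smooth function $w$. By transversality, near $\d L$ the restriction $w|_C$ is a positive multiple of $(u-\rho)^2-\varkappa^2(t-\delta)$. So along the backward $v_0$-trajectory from $(y,1)$, the function $w$ has $\nu(y)$ nondegenerate minima of value zero, followed by a simple zero where the trajectory leaves $X$.

For nearby starting points, these minima persist. Let $\kappa_1,\dots,\kappa_{\nu(y)}$ be their values, as functions of the starting point in $M$. At a point of $A$, after reordering, each $d\kappa_i$ is a nonzero multiple of $dt_i$. There $t_1,\dots,t_j$ are local coordinates on $M$, so $(\kappa_1,\dots,\kappa_j)$ has a nondegenerate zero.

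By density, choose a traversally generic $v$ close to $v_0$ in the $C^\infty$-topology, and extend it beyond $X$ so that it stays close. Perturb $M\times\{1\}$ slightly in the $C^1$-topology, to a submanifold $M'$ transversal to all the strata of $v$.

The minima of $w$ still persist, and their values $\kappa_i$ change little in the $C^1$-topology. The backward $v$-trajectory from a point of $M'$ near $(y,1)$ can be tangent to $\d X$ only at one of these $\nu(y)$ minima, and only if the corresponding $\kappa_i$ vanishes. But the backward trajectory from a point of $W_j^\circ$ has $j$ tangencies. By (\ref{nu}) and compactness, $M'\cap W_j$ lies near $A$, in the set $\{\kappa_1=\dots=\kappa_j=0\}$. By the inverse function theorem, this set has just one point near each point of $A$. Thus $\#(M_l'\cap W_j)\le\|\zeta_l\|_{l_1}$, which proves the first claim. \smallskip

For the second claim, take a dense sequence $a_1,a_2,\dots$ in $H_j(X)$ that begins with a basis. Let $v_m$ be the field constructed for $a_1,\dots,a_m$ and $\e=1/m$. By Theorem \ref{thA}, $|a_i|_{v_m}\to\|a_i\|_\D$ for each $i$. The semi-norms $|\cdot|_{v_m}$ are uniformly bounded on the basis, so they are equicontinuous. Hence they converge uniformly on compact sets.
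\end{proof}

\noindent{\bf Question 6.1.} The inequality $n\ge2j+2$ was used only for general position. In which larger range of degrees is $\inf_v|a|_v$ equal to $\|a\|_\D$, for manifolds with amenable boundary groups? \hfill$\diamondsuit$

\end{document}
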